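\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\def\eps{\epsilon}\def\Ga{\Gamma}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}
\def\M{\mathcal{M}}\def\G{\mathcal{G}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\LARGE Pure Killing spinors and the\\[2mm] classification of giant gravitons}

\vspace{1cm}
{\bf ABSTRACT}
\end{center}

We classify the smooth compact supersymmetric D3-branes in $AdS_5\times S^5$, with no ansatz for the preserved Killing spinor, the embedding or the world-volume gauge field. The calibration bound, read as a Hermitian form on all Killing spinors, forces such a brane to preserve a pure spinor. The brane is then the boundary of a unique complex surface in $\C^5$, and its field strength is the real part of a closed $(2,0)$-form. It preserves exactly 2, 4, 8 or 16 supercharges, and 16 only if it is a round giant or dual giant. We obtain the same description by complex surfaces for the compact branes that preserve the supersymmetry of the $AdS_5$ black holes with three unequal charges and two unequal angular momenta.

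\section{Introduction}

The forms built from a Killing spinor have two uses. They constrain the supergravity background \cite{GP,GGP,Tomasiello}, and they calibrate the branes in it \cite{GPT,Martucci}. Hackett-Jones and Smith \cite{HJS} derived the differential equations for these forms in type IIB supergravity. They used them to show that Mikhailov's holomorphic giant gravitons \cite{Mikhailov}, which generalise the round giant \cite{MST}, saturate a calibration bound, as does the round dual giant \cite{dual}. This paper is about the converse problem of finding every brane that saturates such a bound.

Many more examples are now known. Kim and Lee \cite{KL} constructed $\frac1{16}$-BPS branes in $AdS_5\times S^5$ from three holomorphic functions. Ashok and Suryanarayana recovered these from the $\kappa$-symmetry equations for a chosen pair of supercharges \cite{AS1}, and later added electromagnetic waves \cite{AS2}. For the waves they imposed the flux-free projection and an ansatz for the field strength, and they asked whether other solutions exist. Mondal and Suryanarayana \cite{MS} extended the construction to black holes with three equal charges, where dual giants had been found in Ref.~\cite{ABMM}. They tested the completeness of their holomorphic solutions perturbatively around the round dual giant. Flux-free branes on product and toric cycles in general uplifted backgrounds are treated in Ref.~\cite{BCL}. Giant gravitons also appear as B-model branes in $\C^5$ in twisted holography \cite{BG}.

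We go beyond these constructions in three ways. First, we solve the full non-linear $\kappa$-symmetry condition, with arbitrary gauge field, for any pure Killing spinor of any five-form background. Second, we find all the compact solutions in $AdS_5\times S^5$ and in the four-parameter black holes of Kunduri, Lucietti and Reall \cite{KLR}. They are boundaries of complex surfaces, and some of them are not cut out by functions holomorphic near the brane. Third, in $AdS_5\times S^5$ we remove the choice of spinor. A compact brane that preserves any one of the 32 supercharges belongs to this family, and we determine the possible amounts of supersymmetry.

The paper is organised as follows. In \S\ref{diff} we collect the differential equations we need, and in \S\ref{alg} we give an algebraic test that identifies a pure spinor from the metric and its Killing vector. In \S\ref{giants} we find complex coordinates for the backgrounds and classify the branes that preserve a pure spinor (Results 1 and 2). In \S\ref{cal} we use the calibration bound to treat arbitrary spinors (Result 3). We conclude in \S\ref{concl}.

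\section{Differential equations for the forms}\label{diff}

We consider backgrounds with constant axion and dilaton whose only flux is $G^{(5)}$. The signature is $(-,+,\dots,+)$. A slash denotes Clifford multiplication, with $e^{a_1}\wedge\dots\wedge e^{a_p}$ acting as $\Ga^{a_1\dots a_p}$. The two Majorana--Weyl spinors combine into $\eps=\eps^1+i\eps^2$, and the Killing spinor equation is
\be
\nabla_X\eps=i\kappa\,\slashed{G}^{(5)}\slashed{X}\eps ,\label{kse}
\ee
where the value of the real constant $\kappa$ will not matter. The solutions form a complex vector space, and a non-zero solution vanishes nowhere.

For a non-zero Majorana--Weyl spinor $\chi$, the vector $K[\chi]_M=\bar\chi\Ga_M\chi$ is non-zero and null, and it annihilates $\chi$. We fix the sign of $\bar\chi$ so that it is future-directed. With $K^{ij}_M=\bar\eps^i\Ga_M\eps^j$ we define
\be
K=K^{11}+K^{22},\quad V=K^{11}-K^{22}+2iK^{12},\quad
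\Phi_{MNP}=\bar\eps^1\Ga_{MNP}\eps^2 ,
\ee
and we write $k$ for $K$ regarded as a 1-form. The forms $K$ and $\Phi$ are Hermitian in $\eps$, while $V$ is complex quadratic. The equations of Ref.~\cite{HJS} reduce to
\be
\nabla_{(M}K_{N)}=0,\qquad dV=0,\qquad d\Phi=-\tfrac12\,\iota_KG^{(5)} .\label{forms}
\ee
The first version of Ref.~\cite{HJS} states that $K$ is always null. In fact $K$ is timelike unless $K^{11}$ and $K^{22}$ are parallel, so it is timelike for a generic Killing spinor of $AdS_5\times S^5$. Such spinors are included in \S\ref{cal}.

Suppose for now that $K$ is null everywhere. Then $\slashed K\eps=0$, so Eq.~(\ref{kse}) gives $\nabla_K\eps=0$. It also gives $\slashed\nabla\eps=0$, because $\Ga^M\slashed G^{(5)}\Ga_M=0$ in ten dimensions. Since $K$ has no divergence,
\be
0=\slashed\nabla(\slashed K\eps)=\slashed{dk}\,\eps+2\nabla_K\eps-\slashed K\slashed\nabla\eps=\slashed{dk}\,\eps .\label{dk}
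\ee
A null Killing vector is also geodesic and satisfies $\iota_Kdk=0$.

\section{Algebraic relations}\label{alg}

We continue to take $K$ null. The screen space $E=K^\perp/K$ is Euclidean and 8-dimensional. The real spinors of either chirality annihilated by $\slashed K$ form an 8-dimensional space, with a positive inner product defined by $\bar\chi\Ga_M\chi'=\langle\chi,\chi'\rangle K_M$. For $X\in E$ we have $\langle\slashed X\chi,\slashed X\chi'\rangle=|X|^2\langle\chi,\chi'\rangle$. Extending the product complex bilinearly gives $V=\langle\eps,\eps\rangle k$.

A Weyl spinor is {\it pure} if its annihilator $N=\{X:\slashed X\eps=0\}$ has complex dimension 5. By Cartan's criterion this is equivalent to $V=0$. In other words, $K$ is null and $\eps^1,\eps^2$ are orthogonal and of equal length. In that case
\be
\slashed X\eps^1=(JX)^M\Ga_M\eps^2\label{J}
\ee
defines a map $J$ on $E$ which is both orthogonal and antisymmetric. So $J$ is a complex structure, and $N$ is spanned by $K$ and the vectors $X+iJX$.

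If $X$ and $Y$ are sections of $N$, then $\nabla_X\eps=0$ by Eq.~(\ref{kse}). Differentiating $\slashed Y\eps=0$ gives $\nabla_XY\in N$, so $N$ is closed under the Lie bracket. Hence $J$ descends to the 9-dimensional space $\M$ of orbits of $K$, where it is an integrable complex structure on the hyperplanes $\ker k$. This is a CR structure. Its integrability was found in Ref.~\cite{GGP}, and spacetimes of this kind are called Robinson manifolds \cite{Robinson}.

The following test determines $J$ without any knowledge of $G^{(5)}$ or of the spinor itself.

\medskip\noindent{\it Let $\eps$ be a Killing spinor with $K$ null. Suppose that, in an orthonormal frame of $E$,
\be
dk|_E=\lambda_1e^{12}+\lambda_2e^{34}+\lambda_3e^{56}+\lambda_4e^{78},\label{test}
\ee
and that no non-empty proper subset of the $\lambda_A$ sums to zero. Then $\eps$ is pure, and $J=\pm J_0$, where $J_0e_{2A-1}=e_{2A}$.}\medskip

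To prove this, note that $dk$ differs from Eq.~(\ref{test}) by a term $k\wedge\beta$ with $\beta\perp K$, and that this term annihilates $\eps$. So by Eq.~(\ref{dk}) the right hand side of Eq.~(\ref{test}) annihilates $\eps$. Its eigenvalues on spinors are $i(\pm\lambda_1\pm\lambda_2\pm\lambda_3\pm\lambda_4)$, and by hypothesis these can vanish only when all four signs agree. Therefore $\eps=a_1\eps_0+a_2\eps_0^*$, where $\eps_0$ and $\eps_0^*$ are the pure spinors of $J_0$ and $-J_0$. Next, $V=\langle\eps,\eps\rangle k$ is closed, so $\langle\eps,\eps\rangle\,dk|_E=0$. (That a twisting null $K$ forces purity was observed in Ref.~\cite{GGP}.) Since $\langle\eps,\eps\rangle=2a_1a_2\langle\eps_0,\eps_0^*\rangle$, one of $a_1,a_2$ vanishes, as required.

The sign of $J$ only exchanges branes with anti-branes in what follows, so we will not track it.

\section{Giant gravitons from complex surfaces}\label{giants}

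We now embed $\M$ in $\C^5$, first for $AdS_5\times S^5$ and then for the black holes. After that we solve the supersymmetry condition for a D3-brane. All radii are set to 1, and $AdS_5$ means the universal cover.

\subsection{The complex structure of $AdS_5\times S^5$}\label{ads}

Let $x\in\R^{2,4}$ and $x'\in\R^6$ be the embedding coordinates. The Killing spinors form the space $\C^{2,2}\otimes\C^4$, whose factors are the constant Weyl spinors of $\R^{2,4}$ and $\R^6$ \cite{Bar,Mikhailov}. We write $\eta$ for the invariant Hermitian form on $\C^{2,2}$.

Consider a product $\eps=\psi\otimes\chi$. Every Weyl spinor in six dimensions is pure, so $\psi$ and $\chi$ have 3-dimensional annihilators. Two dimensions of each are tangent to $AdS_5\times S^5$ at a given point, and these annihilate $\eps$. A Weyl spinor in ten dimensions with four independent annihilating vectors is pure. So every product is pure. There are two cases.

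If $\eta(\psi,\psi)\neq0$, the annihilators are the $(0,1)$ spaces of orthogonal complex structures $\tilde I$ on $\R^{2,4}$ and $I$ on $\R^6$. The vector $K$ is real, null and orthogonal to the four vectors just found, so it is proportional to $\tilde Ix\pm Ix'$. Then $dk|_E$ is proportional to $\tilde\omega\pm\omega$, where $\tilde\omega$ and $\omega$ are the K\"ahler forms. The eigenvalue of this 2-form on $\eps$ is proportional to $2\pm2$, so Eq.~(\ref{dk}) selects the lower sign. In complex coordinates $(Y_0,Y_1,Y_2)\in\C^{1,2}$ and $Z_i\in\C^3$, the orbits of $K$ are therefore those of $(Y,Z)\mapsto(e^{i\tau}Y,e^{-i\tau}Z)$, as in Ref.~\cite{KL}. The functions $z_a=Y_a/Y_0$ and $\zeta_i=Y_0Z_i$ are annihilated by $N$. They identify $\M$, with its CR structure, with the hypersurface
\be
|\zeta|^2=\frac1{1-|z|^2}\label{Mads}
\ee
in $B^2\times\C^3$, where $B^2$ is the unit ball in $\C^2$.

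If $\eta(\psi,\psi)=0$, the annihilator of $\psi$ meets its complex conjugate. The intersection cannot be a line, since $\R^{1,3}$ has no orthogonal complex structure. It is therefore spanned by two orthogonal real null vectors $\ell_1,\ell_2$. No timelike $x$ is orthogonal to both. Thus $(\ell_1\cdot x)\ell_2-(\ell_2\cdot x)\ell_1$ is a non-zero real vector in $N$, and so it is parallel to $K$. This means that
\be
k\ \propto\ d\arg\big((\ell_1+i\ell_2)\cdot x\big),\label{exact}
\ee
where the argument is single-valued because $AdS_5$ is simply connected.

\subsection{The complex structure of the black holes}\label{bh}

The black holes of Ref.~\cite{KLR} have parameters $0\le a,b<1$ and $m_1,m_2,m_3$, with
\[
m_1+m_2+m_3=2(a+b+ab),\qquad m_i>-\min(a^2,b^2).
\]
Here $m_i=\sqrt{\Xi_a\Xi_b}\,(1+\mu_i^{\rm there})-1$, with $\Xi_a=1-a^2$ and $\Xi_b=1-b^2$. The exterior region has coordinates $t$, $r>0$, and $(\theta,\varphi_1,\varphi_2)$ on $S^3$. We let $\{i,j,l\}=\{1,2,3\}$ and put
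\begin{gather*}
c=\cos\theta,\quad s=\sin\theta,\quad \Delta=\Xi_ac^2+\Xi_bs^2,\quad \alpha=1+a+b,\\
\nu=\frac{c^2d\varphi_1}{\Xi_b}+\frac{s^2d\varphi_2}{\Xi_a},\qquad
\nu'=\frac{d\varphi_1}{\Xi_b}-\frac{d\varphi_2}{\Xi_a},\\
H_i=1+\frac{m_i+a^2c^2+b^2s^2}{r^2},\qquad \gamma_i=a^2+b^2+m_j+m_l .
\end{gather*}
Note that $H_i>1$ and $\gamma_i>0$. With $f=(H_1H_2H_3)^{-1/3}$, the five-dimensional solution in \S3 of Ref.~\cite{KLR} can be written as
\begin{gather*}
ds_5^2=-f^2(dt+w)^2+f^{-1}h,\quad X_i=\frac1{fH_i},\quad A^i=\frac{dt+w}{H_i}+U^i,\\
U^i=(r^2+\gamma_i)\,\nu+(b^2-a^2)s^2c^2\,\nu' .
\end{gather*}
We will not need the 1-form $w$. An orthonormal frame for $h$ is
\[
e^1=\frac{dr}{\sqrt{r^2+\alpha^2}},\quad e^2=-r\sqrt{r^2+\alpha^2}\,\nu,\quad
e^3=\frac{r\,d\theta}{\sqrt\Delta},\quad e^4=r\sqrt\Delta\,sc\,\nu' .
\]
Using $d\nu=-2sc\,d\theta\wedge\nu'$ we find
\be
dU^i=-2e^{12}-2(H_j+H_l-1)\,e^{34}.\label{dU}
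\ee

The ten-dimensional metric is \cite{Cvetic}
\[
ds^2=\tilde\Delta^{1/2}ds_5^2+\tilde\Delta^{-1/2}\sum_iX_i^{-1}\big(d\mu_i^2+\mu_i^2(d\phi_i+A^i)^2\big),
\]
where $\sum\mu_i^2=1$ and $\tilde\Delta=\sum X_i\mu_i^2$. We define
\begin{gather*}
v_i=d\mu_i+i\mu_i(d\phi_i+U^i),\qquad \vartheta=\sum_i\mu_i^2(d\phi_i+U^i),\\
\Lambda=\sum_i\mu_i^2H_jH_l,\qquad T=\sum_i\mu_i^2(H_j+H_l).
\end{gather*}
Then $\tilde\Delta=f^2\Lambda$, the terms in $(dt+w)^2$ cancel, and
\be
ds^2=\Lambda^{-1/2}\Big(2(dt+w)\,\vartheta+\Lambda h+\sum_iH_i|v_i|^2\Big).\label{tend}
\ee
We take one further fact from the literature: the five-dimensional Killing spinor lifts to a ten-dimensional one generating the same symmetry (see Refs.~\cite{KLR,BCL}). That symmetry is the translation $\partial_t$, together with gauge transformations with parameters $fX_i-A^i(\partial_t)$. These parameters vanish in our gauge, so $K=\partial_t$.

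By Eq.~(\ref{tend}), $K$ is null and $k=\Lambda^{-1/2}\vartheta$. The screen is the orthogonal sum of the four base directions and the complex plane $\sum\mu_iv_i=0$. The $\lambda_A$ of Eq.~(\ref{test}) are the eigenvalues of
\[
d\vartheta=-2e^{12}-2(T-1)e^{34}+2\sum_i{\rm Re}\,v_i\wedge{\rm Im}\,v_i
\]
relative to $\Lambda h+\sum H_i|v_i|^2$. The base directions give $\Lambda\lambda_1=-2$ and $\Lambda\lambda_2=2-2T$, which are both negative. The other two eigenvalues are positive and solve $\sum\mu_i^2(2-\lambda H_j)(2-\lambda H_l)=0$. Thus $\Lambda\lambda_3$ and $\Lambda\lambda_4$ are the roots of
\[
\pi(\xi)=\xi^2-2T\xi+4\Lambda .
\]
The four eigenvalues sum to zero, as Eq.~(\ref{dk}) requires. A proper subset could therefore sum to zero only if $2$ were a root of $\pi$. But
\[
\pi(2)=4\sum_i\mu_i^2(H_j-1)(H_l-1)>0 .
\]
The test of \S\ref{alg} now shows that the Killing spinor is pure. The $(1,0)$-forms on $E$ are spanned by the $v_i$ and by
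\[
\Theta_1=\frac{dr}{r(r^2+\alpha^2)}-i\nu\ \propto\ e^1+ie^2,\qquad
\Theta_2=\frac{d\theta}{\Delta sc}+i\nu'\ \propto\ e^3+ie^4 .
\]

We introduce $y=r^2/(r^2+\alpha^2)\in(0,1)$ and the functions
\be
\begin{gathered}
z_1=y^{\Xi_b/2\alpha^2}\sqrt{\frac{\Xi_a}{\Delta}}\,c\,e^{-i\varphi_1},\qquad
z_2=y^{\Xi_a/2\alpha^2}\sqrt{\frac{\Xi_b}{\Delta}}\,s\,e^{-i\varphi_2},\\
\zeta_i=y^{\gamma_i/2\alpha^2}\sqrt{\frac{\Delta}{1-y}}\ \mu_ie^{i\phi_i}.
\end{gathered}\label{coords}
\ee
Differentiating gives
\begin{gather*}
d\log z_1=\Xi_b(\Theta_1-s^2\Theta_2),\qquad d\log z_2=\Xi_a(\Theta_1+c^2\Theta_2),\\
d\log\zeta_i=v_i/\mu_i+(r^2+\gamma_i)\Theta_1-(b^2-a^2)s^2c^2\,\Theta_2 .
\end{gather*}
So all five functions are annihilated by $N$, and by continuity this remains true on the coordinate axes. The map $(z_1,z_2)$ is a diffeomorphism of $S^3$ followed by a weighted dilation, so it takes the base diffeomorphically onto $B^2\setminus\{0\}$. We may therefore regard $y$ and $\Delta$ as functions of $z$. Then $\M$ is the hypersurface
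\be
\sum_iy^{-\gamma_i/\alpha^2}|\zeta_i|^2=\frac{\Delta}{1-y},\qquad z\neq0,\label{Mbh}
\ee
in $B^2\times\C^3$. Setting $a=b=m_i=0$ gives Eq.~(\ref{Mads}). For $a=b$ and equal $m_i$, the exponents in Eq.~(\ref{coords}) agree with those in Eq.~(3.44) of Ref.~\cite{MS}.

\subsection{D3-branes and supersymmetry}\label{susy}

By a D3-brane we mean a smooth, connected, oriented, embedded timelike 4-manifold $W$ with a closed 2-form $F$. We also write $F$ for the antisymmetric map $X\mapsto\iota_XF$ on $TW$, and we assume that $L=\sqrt{\det(1+F)}$ is real and positive. In an oriented orthonormal frame, the brane preserves $\eps$ if \cite{BKOP}
\be
\eps^1=\Ga_F\eps^2,\qquad \Ga_F=L^{-1}\,\mathsf E\,\Ga_{0123},\label{kappa}
\ee
where $\mathsf E$ is Clifford multiplication by $e^F=1+F+\frac12F\wedge F$.

For a tangent vector $X$, the Clifford products with $\mathsf E$ correspond to the forms
\be
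\slashed X\,\mathsf E\leftrightarrow\big((1+F)X\big)\wedge e^F,\qquad
\mathsf E\,\slashed X\leftrightarrow\big((1-F)X\big)\wedge e^F .\label{cliff}
\ee
Hence conjugation by $\Ga_F$ acts on vectors as $-R$, where $R=(1-F)(1+F)^{-1}$ on tangent vectors and $R=-1$ on normal vectors. The Clifford reverse of $\Ga_F$ is $-\Ga_F^{-1}$, so
\be
K[\Ga_F\eps^2]=R\,K^{22}.\label{R}
\ee

\medskip\noindent{\bf Result 1.} {\it Let $\eps$ be a pure Killing spinor of any background of \S\ref{diff}. A D3-brane solves its equations of motion and preserves $\eps$ if and only if the following hold.
\begin{enumerate}
\item[(a)] $K$ is tangent to $W$.
\item[(b)] In an oriented frame with $K\propto e_0+e_3$, we have $Je_1=e_2$.
\item[(c)] $F={\rm Re}\,\G$, where $\G$ is closed and is a complex function times $k\wedge(e^1+ie^2)$.
\end{enumerate}}

We first solve Eq.~(\ref{kappa}). Since $K^{11}=K^{22}=K/2$, Eq.~(\ref{R}) gives $RK=K$. So $K$ is tangent to $W$ and $\iota_KF=0$. It follows that
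\[
F=B\,e^{12}+k\wedge\beta,
\]
with $\beta$ a combination of $e^1$ and $e^2$. Then $F\wedge F=0$ and $L^2=1+B^2$. On spinors annihilated by $\slashed K$, the form $k\wedge\beta$ acts as zero and $\Ga_{0123}$ acts as $\Ga_{12}$. So Eq.~(\ref{kappa}) becomes
\[
\sqrt{1+B^2}\ \eps^1=(\Ga_{12}-B)\,\eps^2 .
\]
Both $\eps^1$ and $\Ga_{12}\eps^2$ are orthogonal to $\eps^2$, so $B=0$. What remains is $\Ga_1\eps^1=\Ga_2\eps^2$, which is (b) by Eq.~(\ref{J}). Each step can be reversed. Thus Eq.~(\ref{kappa}) is equivalent to (a), (b) and $F=k\wedge\beta$.

We now impose the equations of motion. The gauge field equation says that $LF(1-F^2)^{-1}$ has no divergence. The embedding equation sets the contraction of $L(1-F^2)^{-1}$ with the second fundamental form equal to the force from $G^{(5)}$, which does not involve $F$. For $F=k\wedge\beta$ we have $L=1$, $F^3=0$ and
\[
(1-F^2)^{-1}=1-|\beta|^2K\otimes k .
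\]
The gauge field equation is therefore $d*F=0$. For one choice of sign, $\G=F\pm i*F$ is a multiple of $k\wedge(e^1+ie^2)$, and $dF=d*F=0$ is then (c). This is Robinson's description of null Maxwell fields \cite{Robinson}. Finally, $K$ is geodesic and tangent to $W$, so the second fundamental form vanishes on $(K,K)$. The embedding equation is thus the same as for $F=0$, and in that case it follows from (a) and (b) by the calibration argument recalled in \S\ref{bound}. This proves Result 1.

In particular, the flux-free projection imposed in Ref.~\cite{AS2} is a consequence of supersymmetry, even if only one real supercharge is assumed.

\subsection{Giant graviton construction}\label{construction}

Conditions (a) and (b) say that $W$ is swept out by the orbits of $K$ over a 3-manifold $\Sigma\subset\M$, and that $T\Sigma\cap\ker k$ is a complex line. The world-volume is timelike exactly when the pull-back of $k$ to $\Sigma$ vanishes nowhere. Since $\iota_K\G=0$ and $d\G=0$, the form $\G$ descends to $\Sigma$, where we call it a closed $(2,0)$-form. When $\M\subset\C^5$, such a form is locally $g\,dw_1\wedge dw_2$. Here $w_1,w_2$ are two of the five coordinates, and $g$ is any function on $\Sigma$ annihilated by $e_1+ie_2$.

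We call a brane {\it compact} if the global time $t$ is a proper function from $W$ onto an open interval, so that its time slices are compact. We do not distinguish a brane from its continuation in time.

We will use a theorem of Harvey and Lawson \cite{HL}. Let $\Sigma$ be a smooth, compact, connected, oriented 3-manifold embedded in a Stein manifold $\mathcal X$. Then every tangent space of $\Sigma$ contains a complex line if and only if $\Sigma$ {\it bounds a complex surface}. This means that there is an irreducible 2-dimensional complex subvariety $S$ of $\mathcal X\setminus\Sigma$, relatively compact in $\mathcal X$ and of finite volume, with $\partial[S]=\pm[\Sigma]$ as currents. The surface is unique. It may be singular, and its singularities may reach $\Sigma$ \cite{LY}.

\medskip\noindent{\bf Result 2.} {\it Let $\eps$ be a product spinor of $AdS_5\times S^5$ with $\eta(\psi,\psi)\ne0$, or the Killing spinor of a black hole exterior of \S\ref{bh}. Let $\M$ be given by Eq.~(\ref{Mads}) or Eq.~(\ref{Mbh}) respectively. The compact D3-brane solutions preserving $\eps$ are in one-to-one correspondence with the pairs $(S,\G)$ such that
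\begin{itemize}
\item $S$ is a complex surface in $B^2\times\C^3$, bounded by a smooth, compact, connected 3-manifold $\Sigma\subset\M$ on which $k$ vanishes nowhere, and
\item $\G$ is a closed $(2,0)$-form on $\Sigma$.
\end{itemize}
The world-volume is the preimage of $\Sigma$, and $F={\rm Re}\,\G$.}\medskip

To see this, take such a brane. The vector $K$ is tangent to $W$ and $dt(K)>0$. As $t$ is proper, each orbit in $W$ meets each time slice exactly once. A slice therefore projects to an embedded, compact, connected $\Sigma\subset\M$. By (b) its tangent spaces contain complex lines. Since $B^2\times\C^3$ is Stein, $\Sigma$ bounds a unique $S$. Conversely, if $\Sigma$ bounds a complex surface, then $T\Sigma$ contains a complex line. This line lies in the maximal complex subspace $\ker k$ of $T\M$, so it equals $T\Sigma\cap\ker k$. Result 1 then applies to the preimage of $\Sigma$, with the orientation fixed by (b).

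Every one of the black holes has an infinite-dimensional family of such branes. Let $P:\C^2\to\C^3$ be a polynomial map with $P(0)\neq0$. The function
\[
(1-y)\,\Delta^{-1}\sum_iy^{-\gamma_i/\alpha^2}|P_i(z)|^2
\]
tends to infinity at $z=0$ and to zero at $|z|=1$. By Sard's theorem, almost every positive level set is a smooth compact 3-manifold. So for almost every $\varrho>0$ the surface $\zeta=\varrho P(z)$ meets $\M$ transversally, and each component of the intersection is a supersymmetric brane. Constant $P$ gives dual giants, while the surfaces contained in a fibre $z={\rm const}$ give giants.

We can now compare Result 2 with the constructions by holomorphic functions \cite{Mikhailov,KL,MS}. Suppose that $\Sigma$ is real analytic, and complexify a local parametrisation $\R^3\to\C^5$. The resulting map has complex rank 2 at real points, and hence at all nearby points. Its image is a complex surface transverse to $\M$. So every real analytic brane preserving $\eps$ is locally cut out by three holomorphic functions.

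For smooth branes this is false. Work in a fibre $z={\rm const}$, with coordinates $Z_i$ scaled so that it meets $\M$ in the unit sphere. Take
\be
Z_3=\varrho\,\exp\big(-(1-Z_1)^{-1/2}\big).
\ee
The right hand side is holomorphic for $|Z_1|<1$, smooth for $|Z_1|\le1$, and vanishes to infinite order at $Z_1=1$. For small $\varrho>0$ the surface meets the sphere transversally in a smooth deformation $\Sigma$ of the great sphere $Z_3=0$, so $\Sigma$ is a supersymmetric brane. Let $g(Z)$ be holomorphic near $(1,0,0)$ and vanish on $\Sigma$. On the great sphere, $g$ vanishes to infinite order at this point, and hence identically nearby. So $g$ is divisible by $Z_3$. The quotient again vanishes on $\Sigma$, and repeating the argument gives $g=0$. A complete classification must therefore allow surfaces that exist on only one side of $\Sigma$.

\section{Calibrations for giant gravitons}\label{cal}

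Pure spinors are very special among the Killing spinors of $AdS_5\times S^5$. In this section we show that they nevertheless account for all compact supersymmetric branes.

\medskip\noindent{\bf Result 3.} {\it Suppose that a compact D3-brane solution in $AdS_5\times S^5$, with any gauge field, preserves some non-zero Killing spinor. Then the spinors it preserves are spanned by products $\psi\otimes\chi$ with $\eta(\psi,\psi)\neq0$, so it is one of the branes of Result 2. It preserves exactly 2, 4, 8 or 16 real supercharges. The number is 16 only for a round giant or dual giant with $F=0$.}

\subsection{The calibration bound}\label{bound}

We need the bound of Ref.~\cite{HJS} with the gauge field included. This extension is due to Martucci \cite{Martucci}, and we give a short derivation. Let $\eps$ be any Killing spinor, and let $\Sigma$ be a spacelike slice of $W$ with future unit normal $n\in TW$. Set $u=L(1+F)^{-1}n$. Cramer's rule gives
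\[
u\cdot u=L\,u\cdot n=-\det(1+F|_\Sigma)<0 ,
\]
so $u$ is timelike and future-directed. Therefore
\[
\delta(\eps)=-u\cdot K[\eps^1-\Ga_F\eps^2]\ \ge\ 0,
\]
with equality exactly where Eq.~(\ref{kappa}) holds. We expand this, using Eq.~(\ref{R}) for the term quadratic in $\eps^2$. In the cross term, Eq.~(\ref{cliff}) replaces $L^{-1}\slashed u\,\mathsf E$ by the form $n\wedge(1+F)$. The result is
\be
\delta(\eps)\,{\rm vol}_\Sigma=\big(-p\cdot K+D\cdot{\rm Re}\,V\big)\,{\rm vol}_\Sigma-2\Phi+{\rm Im}\,V\wedge F,\label{delta}
\ee
where $p=L(1-F^2)^{-1}n$ is the momentum density and $D=Fp$ is the electric displacement. The vector $D$ is tangent to $\Sigma$, and Gauss's law says that it has no divergence there.

For $F=0$, the integral of $\delta$ is the Noether charge of $K$, up to the integral of a closed form \cite{HJS,Martucci}. Initial data with $\delta=0$ minimise this charge under compactly supported variations. The charge is the Hamiltonian for evolution along $K$, so these data give a solution that is stationary along $K$. This is the statement used in \S\ref{susy}.

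\subsection{Compact branes preserve pure spinors}

Now take a compact solution in $AdS_5\times S^5$, with slices $\Sigma_t$. The closed form $V$ is exact, so Gauss's law and $dF=0$ remove both terms in $V$ from the integral of Eq.~(\ref{delta}). We are left with
\be
q_t(\eps)=\int_{\Sigma_t}\big(-p\cdot K\,{\rm vol}_\Sigma-2\Phi\big)\ \ge\ 0 .
\ee
Let $q$ be the integral of $q_t$ over $t$, against a positive continuous weight small enough for convergence. Then $q$ is a non-negative Hermitian form on $\C^{2,2}\otimes\C^4$. Its kernel $\mathcal K$ is exactly the set of spinors preserved on all of $W$.

The quantities $K$, $\Phi$ and $q$ are linear in $\eps\eps^\dagger$, so they extend to all Hermitian tensors. Under $su(2,2)\oplus su(4)$ these decompose as
\[
({\bf1},{\bf1})\oplus({\bf15},{\bf1})\oplus({\bf1},{\bf15})\oplus({\bf15},{\bf15}).
\]
The map to Killing vectors is equivariant, and the Killing vectors form $({\bf15},{\bf1})\oplus({\bf1},{\bf15})$. So $K$ vanishes on the first and last summands. There $\Phi$ is closed by Eq.~(\ref{forms}), and hence exact, because $H^3(AdS_5\times S^5)=0$. So $q$ vanishes on these two summands as well. This means that
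\be
q=\mathsf A\otimes1+\eta\otimes\mathsf B
\ee
for some Hermitian forms $\mathsf A$ on $\C^{2,2}$ and $\mathsf B$ on $\C^4$. This is the classical counterpart of the anticommutator that gives the superconformal unitarity bounds \cite{KMMR}.

Choose an orthonormal eigenbasis $\chi_j$ of $\mathsf B$, with eigenvalues $b_j$. Then $q$ is block diagonal, each block $\mathsf A+b_j\eta$ is non-negative, and
\be
\mathcal K=\bigoplus_{j=1}^4\ker(\mathsf A+b_j\eta)\otimes\chi_j .\label{kernel}
\ee
Thus $\mathcal K$ is spanned by products, which are pure by \S\ref{ads}.

No product in $\mathcal K$ has $\eta(\psi,\psi)=0$. If one did, the function in Eq.~(\ref{exact}) would have a critical point on the compact slice $\Sigma_t$. At that point $T\Sigma_t=TW\cap K^\perp$. This space contains the null vector $K$ by Result 1(a), which is impossible for a spacelike slice. This proves the first part of Result 3.

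\subsection{Giants, dual giants and the amount of supersymmetry}

A non-zero $\psi\in\ker(\mathsf A+b_j\eta)$ satisfies
\[
0\le(\mathsf A+b_i\eta)(\psi,\psi)=(b_i-b_j)\,\eta(\psi,\psi)
\]
for every $i$. As $\eta(\psi,\psi)\ne0$, the eigenvalue $b_j$ is the smallest or the largest. So Eq.~(\ref{kernel}) takes the form
\be
\mathcal K=(P_+\otimes Q_+)\oplus(P_-\otimes Q_-),\label{PQ}
\ee
where one summand may be absent. The form $\pm\eta$ is positive on $P_\pm$, so $\dim P_\pm\le2$. If both summands are present they belong to different eigenvalues, so $Q_+\perp Q_-$ and $\eta(P_+,P_-)=0$.

By Schur's lemma, the Killing vector of $\psi\otimes\chi$ has an $su(2,2)$ part proportional to $|\chi|^2(\psi\psi^\dagger\eta)_0$ and an $su(4)$ part proportional to $\eta(\psi,\psi)(\chi\chi^\dagger)_0$. Here the subscript denotes the traceless part, and both coefficients are non-zero by \S\ref{ads}. By Result 1, the vectors coming from a summand $P\otimes Q$ are tangent to $W$ and annihilate $F$. Taking differences shows that the same holds for all of $su(P)$ and $su(Q)$. An $su(3)$ subalgebra has 5-dimensional orbits on $S^5$, so $\dim Q\le2$.

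Suppose that $\dim P=2$. Then $su(P)$ is one factor of an $so(4)$ that fixes a timelike geodesic in $AdS_5$, and its other orbits are 3-spheres. Average the Killing vector over an orthonormal basis of $P$. This gives a fourth vector tangent to $W$, which combines time translation along the geodesic with the Hopf rotation of $S^5$. Away from the geodesic the four vectors span $TW$, so there $F=0$ and the radius is locally constant. Since $W$ is connected, either it is the round dual giant, or it lies entirely over the geodesic. In the second case we can choose coordinates in which $\Sigma\subset\{z=0\}$. By the maximum principle $S$ then lies in the unit ball of $\C^3$, so the brane is of Mikhailov's type.

The same argument applies when $\dim Q=2$, with the geodesic replaced by a great circle of $S^5$. Either $W$ is the round giant with $F=0$, or it lies entirely over the circle. In the second case it is of the wobbling dual giant type of Ref.~\cite{AS1}.

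The round giant and dual giant preserve 16 supercharges \cite{dual}. For any other brane there are three cases.
\begin{enumerate}
\item Some $P$ has dimension 2. Then $W$ is fixed pointwise by $SU(P)\times SU(P^\perp)$, so $\mathcal K$ is invariant under this group. Hence every summand in Eq.~(\ref{PQ}) has $\dim P=2$. Every summand also has $\dim Q=1$, since $W$ cannot lie in the product of a geodesic and a circle. So $\dim_\C\mathcal K$ is 2 or 4.
\item Some $Q$ has dimension 2. Exchanging the two factors in the previous case, $\dim_\C\mathcal K$ is again 2 or 4.
\item Every $P$ and $Q$ has dimension 1. Then $\dim_\C\mathcal K$ is 1 or 2.
\end{enumerate}
The number of real supercharges is $2\dim_\C\mathcal K$, which completes the proof of Result 3. Examples with each of the four values appear in Refs.~\cite{Mikhailov,KL}.

Compactness cannot be dropped. The half-BPS D3-brane dual to a Wilson line \cite{DF} carries an electric field that is not null. By Result 1 it preserves no pure spinor.

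\section{Conclusions}\label{concl}

Ref.~\cite{HJS} showed that holomorphic giant gravitons are calibrated. We have proved the converse for all Killing spinors and all world-volume gauge fields: every smooth compact supersymmetric D3-brane in $AdS_5\times S^5$ bounds a complex surface, and its field strength is the real part of a closed $(2,0)$-form. The only fractions of supersymmetry are $\frac1{16}$, $\frac18$, $\frac14$ and $\frac12$. The description by complex surfaces also holds outside the four-parameter supersymmetric black holes, where the background enters only through the hypersurface (\ref{Mbh}).

Our arguments concern a single classical brane with a smooth timelike world-volume. They do not cover singular branes, coincident branes or branes that cross a horizon. We have also not determined when $\G$ extends holomorphically over $S$. Answering that would express the whole space of solutions in terms of the surface, which would be a natural starting point for quantising it.

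\end{document}
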